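\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Kn}{\K^n}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\med}{\operatorname{med}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Isometries for the $L_p$ Metrics on Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all isometries, surjective or not, of the space of convex bodies in $\Rn$ with the $L_p$ distance of support functions, for $n\geq 2$ and $1\leq p<\infty$. For $p\neq 2$ every isometry is a rigid motion followed by the addition of a fixed body, and this remains true for maps into spaces of higher dimension. For $p=2$ the Steiner point can be moved independently of the body, and rigidity fails for maps into higher dimensions. The case $p=2$ rests on a sharp Gaussian moment inequality for support functions of bodies that need not be symmetric.
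\end{abstract}

\section{Introduction}
Let $\Kn$ be the set of \emph{convex bodies} in $\Rn$, that is, of non-empty, compact, convex sets. A body $K\in\Kn$ is described by its \emph{support function} $h_K(u)=\max_{x\in K}\langle x,u\rangle$, and the Hausdorff distance of two bodies is the uniform distance of their support functions on the unit sphere. Replacing the uniform norm by an integral norm gives the \emph{$L_p$ metrics}
$$\delta_p(K,L)=\left(\int_{\Rn}|h_K(u)-h_L(u)|^p\d\gamma_n(u)\right)^{\frac1p},\qquad 1\leq p<\infty,$$
where $\gamma_n$ is the standard Gaussian measure. These metrics go back to McClure and Vitale \cite{mcclure_vitale} and Vitale \cite{vitale}, and the case $p=1$ was also studied by Florian \cite{florian}. They are usually defined by integration over the sphere. By homogeneity this changes only a constant factor, and the Gaussian normalization has the advantage that it does not depend on the dimension of the ambient space (see \cite{vitale_intrinsic}).

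A basic problem for any metric on convex bodies is to find its \emph{isometries}, by which we mean distance preserving maps that need not be surjective. For the Hausdorff metric, Schneider \cite{schneider_iso} showed that the surjective isometries of $\Kn$ come from rigid motions. Gruber and Lettl \cite{gruber_lettl} removed the surjectivity assumption and found that one may, in addition, add a fixed body. A Banach space version of Schneider's theorem was recently obtained in \cite{cheng_et_al}. For the symmetric difference metric the problem was solved by Gruber \cite{gruber}, and for its analog on convex functions by Li and Mussnig \cite{li_mussnig}. To our knowledge, the isometries of $\delta_p$ have not been determined for any finite $p$, even under the assumption of surjectivity.

\medskip

We solve this problem for all $p$. For $p\neq2$ the dimension of the target may be arbitrary.

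\begin{theorem}
\label{thm:p}
Let $n\geq 2$, $m\geq 1$ and $p\in[1,\infty)\setminus\{2\}$. A map $I:(\Kn,\delta_p)\to(\K^m,\delta_p)$ is an isometry if and only if there exist a linear isometry $U:\Rn\to\R^m$ and $D\in\K^m$ such that
$$I(K)=UK+D$$
for every $K\in\Kn$.
\end{theorem}

For $p=2$ the answer involves the \emph{Steiner point}
$$s(K)=\int_{\Rn}u\,h_K(u)\d\gamma_n(u).$$

\begin{theorem}
\label{thm:2}
Let $n\geq 2$. A map $I:(\Kn,\delta_2)\to(\Kn,\delta_2)$ is an isometry if and only if there exist $U,V\in\On$ and $D\in\Kn$ such that
$$I(K)=U\big(K-s(K)\big)+Vs(K)+D$$
for every $K\in\Kn$.
\end{theorem}

In contrast to Theorem~\ref{thm:p}, the dimensions have to agree here. In Example~\ref{ex:exotic} we construct a $\delta_2$-isometry of $\K^2$ into some $\K^m$ which maps points to points and all other bodies to five-dimensional bodies.

The maps in the two theorems are surjective precisely when $m=n$ and $D$ is a point. This yields the isometry groups.

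\begin{corollary}
Let $n\geq2$ and let $\operatorname{E}(n)$ be the group of rigid motions of $\Rn$, including reflections. The group of surjective isometries of $(\Kn,\delta_p)$ is $\operatorname{E}(n)$ for $p\in[1,\infty)\setminus\{2\}$ and $\On\times\operatorname{E}(n)$ for $p=2$.
\end{corollary}

\begin{remark}
The known structure of isometries of $L_p$ spaces is useful only for $1<p<\infty$, $p\neq 2$, where the proof is short. For $p=1$ the norm is not strictly convex and the support functions form a cone without interior points, so there is no general reason for an isometry to be affine. For $p=2$ isometries are affine, but a Hilbert space has many linear isometries, and one has to decide which of them preserve convexity.
\end{remark}

To prove Theorem~\ref{thm:2} we characterize segments metrically. Write
$$\ell(K)=\int_{\Rn}h_K\d\gamma_n,$$
which is a multiple of the mean width of $K$.

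\begin{theorem}
\label{thm:ineq}
For every $K\in\Kn$,
\begin{equation}
\label{eq:variance}
\int_{\Rn}h_K^2\d\gamma_n-\ell(K)^2-|s(K)|^2\leq\Big(\frac\pi2-1\Big)\,\ell(K)\,\frac{\diam K}{\sqrt{2\pi}}.
\end{equation}
In particular, if $s(K)=0$, then
\begin{equation}
\label{eq:moment}
\int_{\Rn}h_K^2\d\gamma_n\leq\frac\pi2\,\ell(K)^2,
\end{equation}
with equality if and only if $\dim K\leq1$.
\end{theorem}

For origin-symmetric bodies, \eqref{eq:moment} is a case of the Gaussian moment comparison of Lata{\l}a and Oleszkiewicz \cite{latala_oleszkiewicz}. In the plane it follows from the work of Harrell and Henrot \cite{harrell_henrot} on the farthest convex set. We need it without symmetry and in all dimensions. It also gives the $L_2$ counterpart of McMullen's result \cite{mcmullen} on the largest Hausdorff distance between bodies with the same mean width and Steiner point (Corollary~\ref{cor:diam}).

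\medskip

Section~\ref{se:prelim} contains notation and the results that we quote. Theorem~\ref{thm:ineq} is proved in Section~\ref{se:ineq}. In Section~\ref{se:p>1} we treat isometries for $p>1$, and in Section~\ref{se:p=1} those for $p=1$.

\section{Preliminaries}
\label{se:prelim}
We write $|x|$ for the Euclidean norm, $B^n$ for the unit ball and $[x,y]$ for the segment with endpoints $x$ and $y$. The norm of $L_p(\gamma_n)$ is denoted by $\|\cdot\|_p$ and the inner product of $L_2(\gamma_n)$ by $(\cdot,\cdot)$. Standard facts on convex bodies and spherical harmonics can be found in \cite{schneider}.

\subsection{Convex Bodies}
The support functions of convex bodies are exactly the sublinear functions $\Rn\to\R$. We have $h_{K+L}=h_K+h_L$ and $h_{\conv(K\cup L)}=\max\{h_K,h_L\}$. If $U:\Rn\to\R^m$ is a linear isometry, then $h_{UK}=h_K\circ U^T$ and $U^T$ maps $\gamma_m$ to $\gamma_n$. Hence
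\begin{equation}
\label{eq:invariance}
\delta_p(UK+D,UL+D)=\delta_p(K,L)
\end{equation}
for all $K,L\in\Kn$ and $D\in\K^m$. Moreover, $\delta_p(\{x\},\{y\})=c_p|x-y|$, where $c_p>0$ depends only on $p$.

\begin{theorem}[Vitale \cite{vitale}]
\label{thm:vitale}
For $1\leq p<\infty$, the metric $\delta_p$ and the Hausdorff metric induce the same topology on $\Kn$.
\end{theorem}

The Steiner point is Minkowski additive and commutes with rigid motions. Integration by parts gives $s(K)=\int\nabla h_K\d\gamma_n$, so that $s(K)\in K$. We call $K$ \emph{centered} if $s(K)=0$. Since $(h_K,h_{\{x\}})=\langle s(K),x\rangle$, a body is centered exactly when its support function is orthogonal to the linear functions. Therefore,
\begin{equation}
\label{eq:splitting}
\delta_2(K,L)^2=\delta_2\big(K-s(K),L-s(L)\big)^2+|s(K)-s(L)|^2.
\end{equation}

The centered bodies of dimension at most one are the segments $S_x=[-x,x]$, $x\in\Rn$. They satisfy $\ell(S_x)=\sqrt{2/\pi}\,|x|$ and $\|h_{S_x}\|_2=|x|$. For $x,y\neq0$, a classical Gaussian integral gives
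\begin{equation}
\label{eq:kernel}
(h_{S_x},h_{S_y})=|x||y|\,\kappa\!\left(\frac{|\langle x,y\rangle|}{|x||y|}\right),\qquad \kappa(r)=\frac2\pi\left(\sqrt{1-r^2}+r\arcsin r\right).
\end{equation}
The function $\kappa$ is strictly increasing on $[0,1]$ and $\kappa(0)=2/\pi$.

The functional $\ell$ is translation invariant and strictly increasing with respect to inclusion. Comparing $K$ with a longest segment in $K$, we obtain
\begin{equation}
\label{eq:diam}
\diam K\leq\sqrt{2\pi}\,\ell(K),
\end{equation}
with equality if and only if $\dim K\leq 1$.

\subsection{Two Results on Normed Spaces}
The first result is the equality case of Clarkson's inequality.

\begin{lemma}[Lamperti \cite{lamperti}]
\label{le:lamperti}
Let $p\in[1,\infty)\setminus\{2\}$ and $f,g\in L_p(\gamma_n)$. Then
$$\|f+g\|_p^p+\|f-g\|_p^p=2\|f\|_p^p+2\|g\|_p^p$$
if and only if $fg=0$ almost everywhere.
\end{lemma}

The second is Wigner's theorem for real spaces (see, for example, \cite{raetz}).

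\begin{theorem}
\label{thm:wigner}
If $g:\Rn\to\Rn$ satisfies $|\langle g(x),g(y)\rangle|=|\langle x,y\rangle|$ for all $x,y\in\Rn$, then there exists $U\in\On$ such that $g(x)\in\{Ux,-Ux\}$ for every $x\in\Rn$.
\end{theorem}

\subsection{Spherical Harmonics}
\label{subse:harmonics}
Let $\mathcal H$ be the closed subspace of $L_2(\gamma_n)$ formed by the positively $1$-homogeneous functions. Restriction to the unit sphere identifies $\mathcal H$ with $L_2(\mathbb S^{n-1})$, up to a constant factor in the norm. Thus $\mathcal H$ is the orthogonal sum of the spaces $\mathcal H_k$, $k\geq0$, of $1$-homogeneous extensions of spherical harmonics of degree $k$. The space $\mathcal H_1$ consists of the linear functions. We will use the following facts for $n\geq2$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{it:irreducible} A closed, $\On$-invariant subspace of $\mathcal H$ that is not orthogonal to $\mathcal H_k$ contains $\mathcal H_k$.
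\item\label{it:cosine} The functions $h_{S_x}$, $x\in\Rn$, span a dense subspace of the even functions in $\mathcal H$. This is the injectivity of the cosine transform.
\item\label{it:seeley} If $k\geq1$ and $Y\in\mathcal H_k$, then the partial derivatives of $Y$ of order at most two are bounded on the unit sphere by $C k^{n/2+1}\|Y\|_2$, where $C$ depends only on $n$ (Seeley \cite{seeley}).
\end{enumerate}

\section{A Sharp Moment Inequality}
\label{se:ineq}
In this section we prove Theorem~\ref{thm:ineq} and derive a metric characterization of segments. Let $G$ and $G'$ be independent random vectors with law $\gamma_n$ and put $G_t=tG+\sqrt{1-t^2}\,G'$ for $t\in[0,1]$. We start from a known covariance identity (see \cite{houdre_et_al,hu}), whose proof we recall.

\begin{lemma}
\label{le:covariance}
If $f,g:\Rn\to\R$ are smooth and all their derivatives of positive order are bounded, then
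\begin{multline*}
\E f(G)g(G)-\E f(G)\,\E g(G)-\langle\E\nabla f(G),\E\nabla g(G)\rangle\\
=\int_0^1(1-t)\,\E\tr\big(\nabla^2f(G)\,\nabla^2g(G_t)\big)\d t.
\end{multline*}
\end{lemma}
\begin{proof}
Set $\Phi(t)=\E f(G)g(G_t)$. For $0<t<1$, differentiation followed by Gaussian integration by parts in $G$ and in $G'$ gives $\Phi'(t)=\E\langle\nabla f(G),\nabla g(G_t)\rangle$. The same formula for the partial derivatives of $f$ and $g$ gives $\Phi''(t)=\E\tr(\nabla^2f(G)\nabla^2g(G_t))$. Both expressions are continuous on $[0,1]$, and the statement is Taylor's formula for $\Phi(1)-\Phi(0)-\Phi'(0)$.
\end{proof}

To apply the lemma to $K\in\Kn$, let $f$ be the convolution of $h_K$ with a smooth probability density supported in $\varepsilon B^n$. Then $f$ is convex, satisfies the assumptions of Lemma~\ref{le:covariance}, and $\nabla f$ takes its values in $K$. As $\varepsilon\to0$, the function $f$ converges uniformly to $h_K$, and $\E\nabla f(G)=\E\, Gf(G)$ converges to $s(K)$.

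The trace of a product of two positive semidefinite matrices is non-negative. Hence we obtain
\begin{equation}
\label{eq:hu}
(h_K,h_L)\geq\ell(K)\ell(L)+\langle s(K),s(L)\rangle
\end{equation}
for $K,L\in\Kn$, which is a case of an inequality of Hu \cite{hu}. The new point is an upper bound for the integrand in Lemma~\ref{le:covariance}.

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $f$ be as above and let $v$ be a unit vector. Along every line parallel to $v$, the function $\langle\nabla f,v\rangle$ is non-decreasing and its values lie in an interval of length at most $\diam K$. Thus,
$$\int_{\R}\langle\nabla^2f(y+rv)v,v\rangle\d r\leq\diam K$$
for every $y\in\Rn$, and the integrand is non-negative. For $t<1$, the component of $\sqrt{1-t^2}\,G'$ in direction $v$ is independent of the other components and has a density bounded by $(2\pi(1-t^2))^{-1/2}$. It follows that
$$\E\big[\nabla^2f(G_t)\,\big|\,G\big]\leq\frac{\diam K}{\sqrt{2\pi(1-t^2)}}\operatorname{Id}$$
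in the sense of quadratic forms. Furthermore, since $\nabla f$ has values in $K$,
$$\E\tr\nabla^2f(G)=\E\langle G,\nabla f(G)\rangle\leq\E h_K(G)=\ell(K).$$
As $\nabla^2f(G)$ is positive semidefinite, the two estimates give
$$\E\tr\big(\nabla^2f(G)\,\nabla^2f(G_t)\big)\leq\frac{\ell(K)\diam K}{\sqrt{2\pi(1-t^2)}}.$$
We insert this into Lemma~\ref{le:covariance} with $g=f$, use
$$\int_0^1\frac{1-t}{\sqrt{1-t^2}}\d t=\frac\pi2-1,$$
and let $\varepsilon\to0$. This proves \eqref{eq:variance}.

Inequality \eqref{eq:moment} follows from \eqref{eq:variance} and \eqref{eq:diam}. If it is an equality, then so is \eqref{eq:diam}, and therefore $\dim K\leq1$. Conversely, every $S_x$ gives equality.
\end{proof}

Combining \eqref{eq:hu} with Theorem~\ref{thm:ineq}, we see that the largest angle between centered bodies is attained only by segments.

\begin{proposition}
\label{prop:angle}
If $K,L\in\Kn$ are centered and different from $\{0\}$, then
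$$(h_K,h_L)\geq\frac2\pi\,\|h_K\|_2\|h_L\|_2,$$
with equality if and only if $K$ and $L$ are orthogonal segments.
\end{proposition}
\begin{proof}
By \eqref{eq:hu} and \eqref{eq:moment},
$$(h_K,h_L)\geq\ell(K)\ell(L)\geq\frac2\pi\|h_K\|_2\|h_L\|_2.$$
Equality in the second step holds only for segments, and for segments the statement follows from \eqref{eq:kernel}.
\end{proof}

\begin{corollary}
\label{cor:diam}
If $K,L\in\Kn$ are centered and $\ell(K)=\ell(L)=1$, then
$$\delta_2(K,L)\leq\sqrt{\pi-2},$$
with equality if and only if $K$ and $L$ are orthogonal segments.
\end{corollary}
\begin{proof}
By \eqref{eq:moment} and \eqref{eq:hu} we have $\|h_K\|_2^2+\|h_L\|_2^2-2(h_K,h_L)\leq\pi-2$. The equality case follows as before.
\end{proof}

\section{Isometries for $p>1$}
\label{se:p>1}
Throughout this section let $n\geq2$ and $1<p<\infty$. By \eqref{eq:invariance} and \eqref{eq:splitting}, the maps listed in Theorems~\ref{thm:p} and~\ref{thm:2} are isometries, so only the converse statements need proof.

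\subsection{Minkowski Linearity}
A map $J:\Kn\to\K^m$ is \emph{Minkowski linear} if $J(\lambda K+\mu L)=\lambda J(K)+\mu J(L)$ for all $K,L\in\Kn$ and $\lambda,\mu\geq0$. The first step is the usual argument for strictly convex norms.

\begin{lemma}
\label{le:linear}
If $I:(\Kn,\delta_p)\to(\K^m,\delta_p)$ is an isometry and $D=I(\{0\})$, then there is a Minkowski linear isometry $J:(\Kn,\delta_p)\to(\K^m,\delta_p)$ such that $I(K)=J(K)+D$ for every $K\in\Kn$. Moreover, there is a linear isometry $V:\Rn\to\R^m$ such that $J(\{x\})=\{Vx\}$ for every $x\in\Rn$.
\end{lemma}
\begin{proof}
Let $\lambda\in[0,1]$. In a strictly convex space, $(1-\lambda)f+\lambda g$ is the only point with distance $\lambda\|f-g\|$ from $f$ and distance $(1-\lambda)\|f-g\|$ from $g$. Hence,
$$h_{I((1-\lambda)K+\lambda L)}=(1-\lambda)h_{I(K)}+\lambda h_{I(L)}.$$
Consequently, the map $K\mapsto h_{I(K)}-h_D$ is additive and positively homogeneous. In particular,
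$$h_{I(K)}-h_D=\lim_{\lambda\to\infty}\tfrac1\lambda h_{I(\lambda K)}$$
pointwise. This function is therefore sublinear, and we let $J(K)$ be the body that it supports.

Since $J(\{x\})+J(\{-x\})=\{0\}$, the body $J(\{x\})$ is a point $Vx$, and $V$ is linear. Finally, $c_p|Vx|=\delta_p(J(\{x\}),J(\{0\}))=c_p|x|$.
\end{proof}

For $J$ as in the lemma, the formula
\begin{equation}
\label{eq:T}
T(h_K-h_L)=h_{J(K)}-h_{J(L)}
\end{equation}
defines a linear map on the space of differences of support functions, and $T$ preserves $\|\cdot\|_p$.

\subsection{Proof of Theorem~\ref{thm:p} for $p>1$}
Let $p\neq2$ and let $J$, $V$ and $T$ be as above. We have to show that $J(K)=VK$.

For $K,L\in\Kn$ put $M=\conv(K\cup L)$. The product of $h_M-h_K$ and $h_M-h_L$ vanishes. By Lemma~\ref{le:lamperti} and continuity, the same is true for their images under $T$. Thus, at each point, $h_{J(M)}$ agrees with $h_{J(K)}$ or with $h_{J(L)}$, and so
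$$J(\conv(K\cup L))\subseteq\conv(J(K)\cup J(L)).$$
Induction on the number of vertices gives $J(P)\subseteq VP$ for every polytope $P$. By Theorem~\ref{thm:vitale} we get $J(K)\subseteq VK$ for every $K\in\Kn$.

Now choose $x\in K$ with $Vx\in J(K)$. Then
$$0\leq h_{J(K)}-h_{\{Vx\}}\leq h_{VK}-h_{\{Vx\}},$$
and both functions have norm $\delta_p(K,\{x\})$. Hence they coincide, that is, $J(K)=VK$.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:2}}
Let $p=2$ and $m=n$. The map $T$ from \eqref{eq:T} preserves inner products and extends to a linear isometry of $\mathcal H$ into itself, since differences of support functions are dense in $\mathcal H$. As $V\in\On$, it maps $\mathcal H_1$ onto $\mathcal H_1$. Therefore $J$ maps centered bodies to centered bodies, and
$$J(K)=J(K-s(K))+Vs(K).$$
It remains to find $U\in\On$ such that $J(K)=UK$ for every centered $K$. We consider segments, triangles and general bodies in turn.

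\begin{lemma}
\label{le:segments}
There exists $U\in\On$ such that $J(S_x)=US_x$ for every $x\in\Rn$.
\end{lemma}
\begin{proof}
Let $x\neq0$ and choose $y\neq0$ orthogonal to $x$. The pair $S_x,S_y$ gives equality in Proposition~\ref{prop:angle}, and hence so does the pair $J(S_x),J(S_y)$. Thus $J(S_x)=S_{g(x)}$ for some $g(x)\in\Rn$, and $|g(x)|=|x|$. Put $g(0)=0$. Since $\kappa$ is injective, \eqref{eq:kernel} shows that $|\langle g(x),g(y)\rangle|=|\langle x,y\rangle|$ for all $x,y\in\Rn$. The statement now follows from Theorem~\ref{thm:wigner}.
\end{proof}

After composing $J$ with $U^{-1}$ we may assume that $J$ fixes every $S_x$. By \ref{it:cosine}, the map $T$ is then the identity on even functions. Since it preserves inner products, it maps odd functions to odd functions. So $h_{J(K)}$ and $h_K$ have the same even part, which means that
\begin{equation}
\label{eq:difference}
J(K)+(-J(K))=K+(-K),
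\end{equation}
and their odd parts have the same norm.

\begin{lemma}
\label{le:triangles}
There exists $\sigma\in\{-1,1\}$ such that $J(\Delta)=\sigma\Delta$ for every centered, two-dimensional triangle $\Delta$.
\end{lemma}
\begin{proof}
Fix $\Delta$. By \eqref{eq:difference} and $0\in J(\Delta)$, the body $J(\Delta)$ lies in the plane spanned by $\Delta$. Let $v_1,v_2,v_3$ be the positively oriented edge vectors of $\Delta$, so that $v_1+v_2+v_3=0$. In the plane, the surface area measure is Minkowski additive. Hence \eqref{eq:difference} shows that $J(\Delta)$ is a polygon whose oriented edge vectors, some of which may vanish, are
$$\lambda_iv_i\quad\text{and}\quad-(1-\lambda_i)v_i,\qquad i\in\{1,2,3\},$$
with $\lambda_i\in[0,1]$. These vectors add up to zero, which forces $\lambda_1=\lambda_2=\lambda_3=:\lambda$. Since a centered polygon is determined by its oriented edge vectors,
$$J(\Delta)=\lambda\Delta+(1-\lambda)(-\Delta).$$
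The odd part of $h_{J(\Delta)}$ is therefore $2\lambda-1$ times that of $h_\Delta$. The latter is not zero and both have the same norm. Thus $\lambda\in\{0,1\}$ and $J(\Delta)=\pm\Delta$.

Because $\Delta\neq-\Delta$ and $J$ is continuous, the sign is locally constant. The set of centered, two-dimensional triangles in $\Rn$ is connected, so the sign is constant.
\end{proof}

Composing with $-\operatorname{Id}$ does not affect the segments $S_x$, so we may also assume that $\sigma=1$. Every polygon is a Minkowski sum of triangles and segments. Hence $J$ fixes all centered polygons and, by continuity, all centered bodies of dimension at most two.

Let $\mathcal E\subseteq\mathcal H$ be the closed linear span of the support functions of these bodies. Then $\mathcal E$ is $\On$-invariant and $T$ is the identity on $\mathcal E$. By \ref{it:cosine} we have $\mathcal H_0\subseteq\mathcal E$. Let $k\geq2$ and let $(r,\theta)$ be the polar coordinates of the first two components of $u\in\Rn$. The functions $r$ and $r(k^2+\cos k\theta)$ support centered planar bodies, so that $r\cos k\theta\in\mathcal E$. On the unit sphere, this function has positive inner product with the spherical harmonic $r^k\cos k\theta$. By \ref{it:irreducible} we obtain $\mathcal H_k\subseteq\mathcal E$.

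Thus $\mathcal E$ contains the orthogonal complement of $\mathcal H_1$, and $J$ fixes every centered body. Undoing the normalizations gives the theorem.\hfill\qedsymbol

\subsection{Targets of Higher Dimension}
We used $m=n$ to see that centered bodies remain centered. If $m$ is large, information on the shape of $K$ can instead be stored in the Steiner point of the image.

\begin{example}
\label{ex:exotic}
With polar coordinates $(r,\theta)$ on $\R^2$, the functions
$$e_0=r/\sqrt2,\qquad e_{2k-1}=r\cos k\theta,\qquad e_{2k}=r\sin k\theta\qquad(k\geq1)$$
form an orthonormal basis of $\mathcal H$. For $K\in\K^2$ put $a_j(K)=(h_K,e_j)$. The number $a_0(K)$ is a positive multiple of the perimeter of $K$. On the unit circle, $h_K''+h_K$ is a non-negative measure whose total mass is the perimeter. Hence,
$$|a_j(K)|\leq C j^{-2}a_0(K)$$
for $j\geq3$. Here and below, $C$ denotes absolute constants.

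On $\R^5$, let $Y_0(u)=|u|/\sqrt5$ and let $Y_0,Y_1,Y_2,\ldots$ be an orthonormal sequence obtained by listing bases of $\mathcal H_0,\mathcal H_1,\mathcal H_2,\ldots$ in this order. The dimension of $\mathcal H_0\oplus\cdots\oplus\mathcal H_k$ is of order $k^4$, so $Y_j$ has degree at most $Cj^{1/4}$. By \ref{it:seeley}, its derivatives of order at most two are bounded on the unit sphere by $Cj^{7/8}$ for $j\geq1$.

Since $\sum_j j^{-9/8}<\infty$, we can fix $N\geq2$ such that, for every $K\in\K^2$, the function $\sum_{j>N}a_j(K)Y_j$ is of class $C^2$ outside the origin and its Hessian has operator norm at most $a_0(K)/3$ on the unit sphere. At a unit vector $u$, the Hessian of a $1$-homogeneous function annihilates $u$, and that of $Y_0$ is $1/\sqrt5$ times the identity on $u^\perp$. Therefore,
$$a_0(K)Y_0+\sum_{j>N}a_j(K)Y_j$$
is the support function of a body $J_0(K)\in\K^5$. If $K$ is not a point, then the Hessian is positive definite on $u^\perp$, so $J_0(K)$ is five-dimensional. Now set
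$$I(K)=J_0(K)\times\{(a_1(K),\ldots,a_N(K))\}\in\K^{5+N}.$$
The support function of $I(K)$ has the coefficients $a_j(K)$, $j\geq0$, with respect to an orthonormal system in $L_2(\gamma_{5+N})$. By Parseval's identity, $I$ is a $\delta_2$-isometry. It maps points to points and all other bodies to five-dimensional bodies.
\end{example}

\section{Isometries for $p=1$}
\label{se:p=1}
Let $n\geq2$ and fix an isometry $I:(\Kn,\delta_1)\to(\K^m,\delta_1)$. As in the work of Gruber \cite{gruber} and of Li and Mussnig \cite{li_mussnig} on symmetric difference metrics, the aim is to show that $I$ preserves the order, a lattice operation and the underlying integral. Their proofs start from the integral. Here the order comes first, and we obtain it from the convexity of the support functions of the images.

For $K\in\Kn$, $x\in\Rn$ and $u\in\R^m$ we write
$$F(K,u)=h_{I(K)}(u)\qquad\text{and}\qquad f_u(x)=F(\{x\},u).$$
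By Theorem~\ref{thm:vitale}, the function $F$ is continuous on $\Kn\times\R^m$. Since it is convex in $u$,
\begin{equation}
\label{eq:convex_u}
F(K,u)\leq\tfrac12\big(F(K,u+w)+F(K,u-w)\big)
\end{equation}
for all $K\in\Kn$ and $u,w\in\R^m$.

\subsection{Betweenness}
We say that $b$ lies \emph{between} $a$ and $c$ if $a\leq b\leq c$ or $c\leq b\leq a$.

\begin{lemma}
\label{le:between}
Let $K,L,M\in\Kn$. In each of the following cases, $F(L,u)$ lies between $F(K,u)$ and $F(M,u)$ for every $u\in\R^m$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:join} $L=\conv(K\cup M)$;
\item\label{it:chain} $K\subseteq L\subseteq M$;
\item\label{it:line} $K=\{x\}$, $M=\{y\}$ and $L=\{z\}$ with $z\in[x,y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case $h_L$ lies pointwise between $h_K$ and $h_M$, and thus $\delta_1(K,L)+\delta_1(L,M)=\delta_1(K,M)$. It follows that the continuous, non-negative function
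$$u\mapsto|F(K,u)-F(L,u)|+|F(L,u)-F(M,u)|-|F(K,u)-F(M,u)|$$
has integral zero. Hence it vanishes everywhere.
\end{proof}

By \ref{it:chain}, the function $r\mapsto F(rB^n,u)$ is monotone. We denote its limit as $r\to\infty$ by $c(u)\in[-\infty,+\infty]$. The next lemma shows that $F(K,u)$ is determined by $c(u)$ and the interval $f_u(K)$. We write $\med$ for the median of three elements of $[-\infty,+\infty]$.

\begin{lemma}
\label{le:median}
Let $K\in\Kn$ and $u\in\R^m$. For every $x\in K$, the number $F(K,u)$ lies between $f_u(x)$ and $c(u)$. Moreover,
$$F(K,u)=\med\Big\{\min_Kf_u,\ \max_Kf_u,\ c(u)\Big\}.$$
\end{lemma}
\begin{proof}
For large $r$ we have $\{x\}\subseteq K\subseteq rB^n$, and the first statement follows from Lemma~\ref{le:between}~\ref{it:chain}. Next,
$$\min_Kf_u\leq F(K,u)\leq\max_Kf_u.$$
Indeed, for polytopes this follows from Lemma~\ref{le:between}~\ref{it:join} by induction on the number of vertices, and for general bodies by approximation. It remains to apply the first statement to a minimum point and to a maximum point of $f_u$ on $K$.
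\end{proof}

\subsection{Images of Points}
Let $\Omega$ be the set of all $u\in\R^m$ for which $f_u$ is not constant. Since $F$ is continuous, $\Omega$ is open.

\begin{lemma}
\label{le:direction}
For every $u\in\Omega$ there are a unique unit vector $\tau(u)\in\Rn$ and a unique non-decreasing function $\varphi_u:\R\to\R$ such that
$$f_u(x)=\varphi_u(\langle x,\tau(u)\rangle)$$
for every $x\in\Rn$. The maps $u\mapsto\tau(u)$ and $(u,t)\mapsto\varphi_u(t)$ are continuous.
\end{lemma}
\begin{proof}
Let $\inf f_u<t<\sup f_u$. By Lemma~\ref{le:between}~\ref{it:line}, the closed set $\{f_u\leq t\}$ and its complement are both convex and non-empty. Separating them by a hyperplane shows that $\{f_u\leq t\}$ is a closed half-space. These half-spaces are nested, so they have a common outer unit normal $\tau(u)$. Consequently,
\begin{equation}
\label{eq:order}
\langle x,\tau(u)\rangle\leq\langle y,\tau(u)\rangle\quad\Longrightarrow\quad f_u(x)\leq f_u(y).
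\end{equation}
This gives the representation. No other unit vector satisfies \eqref{eq:order}, because such a vector is an outer normal of the half-spaces above.

Suppose that $u_k\to u\in\Omega$ and $\tau(u_k)\to\tau'$. If $\langle x,\tau'\rangle<\langle y,\tau'\rangle$, then $f_{u_k}(x)\leq f_{u_k}(y)$ for large $k$, and thus $f_u(x)\leq f_u(y)$. By the continuity of $f_u$, the vector $\tau'$ satisfies \eqref{eq:order}, so $\tau'=\tau(u)$. Hence $\tau$ is continuous, and so is $\varphi_u(t)=f_u(t\tau(u))$ as a function of $(u,t)$.
\end{proof}

\begin{lemma}
\label{le:not_constant}
For every $u\in\Omega$ there is a sequence $w_k\to0$ in $\R^m$ such that $u\pm w_k\in\Omega$ and $\tau(u+w_k)$ is not parallel to $\tau(u)$ for any $k$.
\end{lemma}
\begin{proof}
Otherwise, by continuity, $\tau$ is equal to a fixed vector $\tau_0$ on an open neighborhood $O\subseteq\Omega$ of $u$. Since $n\geq2$, there is a unit vector $e$ orthogonal to $\tau_0$. For $a,b\in\R$ and $r>0$ put
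$$x=a\tau_0-re,\qquad y=b\tau_0,\qquad z=a\tau_0+re.$$
For $v\in O$ we have $f_v(x)=f_v(z)=\varphi_v(a)$ and $f_v(y)=\varphi_v(b)$. As $I$ is an isometry, it follows that
\begin{align*}
2\int_O|\varphi_v(a)-\varphi_v(b)|\d\gamma_m(v)&\leq\delta_1(\{x\},\{y\})+\delta_1(\{y\},\{z\})-\delta_1(\{x\},\{z\})\\
&=2c_1\left(\sqrt{r^2+(a-b)^2}-r\right).
\end{align*}
The right-hand side tends to zero as $r\to\infty$. Thus $\varphi_u(a)=\varphi_u(b)$ for all $a,b\in\R$, which contradicts $u\in\Omega$.
\end{proof}

The fact that $\tau$ varies allows us to transfer convexity from the variable $u$ to the variable $x$.

\begin{proposition}
\label{prop:convex}
For every $u\in\R^m$, the function $f_u$ is convex.
\end{proposition}
\begin{proof}
We may assume that $u\in\Omega$. Write $\tau=\tau(u)$, let $w_k$ be as in Lemma~\ref{le:not_constant}, and put
$$a_k=\tau(u+w_k)-\tau,\qquad b_k=\tau(u-w_k)-\tau,\qquad\varepsilon_k=|a_k|+|b_k|>0.$$
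After passing to a subsequence, $a_k/\varepsilon_k\to a$ and $b_k/\varepsilon_k\to b$, where $|a|+|b|=1$. Since $\langle a_k,\tau\rangle=-|a_k|^2/2$, and likewise for $b_k$, both $a$ and $b$ are orthogonal to $\tau$. Choose $y\in\tau^\perp$ such that $\alpha=\langle y,a\rangle$ and $\beta=\langle y,b\rangle$ are not both zero.

For $r,t\in\R$ let $z_k=t\tau+(r/\varepsilon_k)y$. Then $\langle z_k,\tau\rangle=t$, while
$$\langle z_k,\tau(u+w_k)\rangle\to t+\alpha r\qquad\text{and}\qquad\langle z_k,\tau(u-w_k)\rangle\to t+\beta r.$$
We apply \eqref{eq:convex_u} with $K=\{z_k\}$ and $w=w_k$. By Lemma~\ref{le:direction} we can pass to the limit and obtain
\begin{equation}
\label{eq:alpha_beta}
\varphi_u(t)\leq\tfrac12\big(\varphi_u(t+\alpha r)+\varphi_u(t+\beta r)\big)
\end{equation}
for all $r,t\in\R$.

Let $\psi$ be a convolution of $\varphi_u$ with a smooth, compactly supported probability density. Since $\varphi_u$ is not constant, we can arrange that $\psi$ is not constant. The function $\psi$ also satisfies \eqref{eq:alpha_beta}, so $r\mapsto\psi(t+\alpha r)+\psi(t+\beta r)$ is minimal at $r=0$. Hence $(\alpha+\beta)\psi'(t)=0$ for every $t$, and therefore $\beta=-\alpha\neq0$. Now \eqref{eq:alpha_beta} says that the continuous function $\varphi_u$ is midpoint convex. Thus $\varphi_u$ and $f_u$ are convex.
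\end{proof}

\subsection{Preserving Order}
We next show that the median in Lemma~\ref{le:median} is always the maximum.

\begin{proposition}
\label{prop:max}
For every $K\in\Kn$ and $u\in\R^m$ we have $F(K,u)=\max_Kf_u$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:median}, the statement holds if $u\notin\Omega$, and for $u\in\Omega$ it suffices to prove that $c(u)\geq\sup f_u$. Suppose that $u\in\Omega$ and $c(u)<f_u(x)$ for some $x\in\Rn$. Since $F(rB^n,u)\geq\inf f_u$ for every $r$, we have $c(u)\geq\inf f_u$. So there exists $y\in\Rn$ with $f_u(y)<f_u(x)$, and Lemma~\ref{le:median} gives
\begin{equation}
\label{eq:strict}
F([x,y],u)<f_u(x).
\end{equation}
By continuity, $F([x,y],v)<f_v(x)$ for all $v$ near $u$. For such $v$, the first part of Lemma~\ref{le:median} shows that $c(v)<f_v(x)$, and then also that
\begin{equation}
\label{eq:upper}
F(K,v)\leq f_v(x)\qquad\text{whenever }x\in K.
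\end{equation}

Let $w_k$ be as in Lemma~\ref{le:not_constant}. The vectors $\tau(u)$ and $\tau(u+w_k)$ are linearly independent, so we can find $y_k\in\Rn$ with
$$\langle y_k,\tau(u)\rangle=\langle x,\tau(u)\rangle\qquad\text{and}\qquad\langle y_k,\tau(u+w_k)\rangle=\langle y,\tau(u+w_k)\rangle.$$
Put $K_k=[x,y_k]$. The function $f_u$ is constant on $K_k$, and $f_{u+w_k}$ has the same range on $K_k$ as on $[x,y]$. By Lemma~\ref{le:median},
$$F(K_k,u)=f_u(x)\qquad\text{and}\qquad F(K_k,u+w_k)=F([x,y],u+w_k).$$
Together with \eqref{eq:convex_u} and \eqref{eq:upper}, this yields
$$f_u(x)\leq\tfrac12\big(F([x,y],u+w_k)+f_{u-w_k}(x)\big)$$
for large $k$. Letting $k\to\infty$, we obtain $f_u(x)\leq F([x,y],u)$, contrary to \eqref{eq:strict}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:p} for $p=1$}
By \eqref{eq:invariance}, the maps in the theorem are isometries. Conversely, let $I$ be as above. If $K\subseteq L$, then $I(K)\subseteq I(L)$ by Proposition~\ref{prop:max}, and therefore
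$$\ell(I(L))-\ell(I(K))=\delta_1(I(K),I(L))=\delta_1(K,L)=\ell(L)-\ell(K).$$
Any two bodies are contained in a third one, so $\ell(I(K))-\ell(K)$ does not depend on $K$. As $\ell$ vanishes on points, the integral
$$\int_{\R^m}f_u(x)\d\gamma_m(u)$$
does not depend on $x$.

For $x,y\in\Rn$, the continuous function
$$u\mapsto f_u(x)+f_u(y)-2f_u\big(\tfrac{x+y}2\big)$$
thus has integral zero, and it is non-negative by Proposition~\ref{prop:convex}. Hence it vanishes, and every $f_u$ is affine. With $D=I(\{0\})$ we can write
$$f_u(x)=h_D(u)+\langle x,a(u)\rangle$$
for some $a(u)\in\Rn$. For fixed $x$, the function $u\mapsto\langle x,a(u)\rangle=\lim_{\lambda\to\infty}f_u(\lambda x)/\lambda$ is sublinear. The same holds for $-x$, so this function is linear. Thus $a(u)=U^Tu$ for a linear map $U:\Rn\to\R^m$, and Proposition~\ref{prop:max} gives
$$h_{I(K)}(u)=h_D(u)+h_K(U^Tu)=h_{UK+D}(u)$$
for every $K\in\Kn$ and $u\in\R^m$. Finally, $c_1|Ux|=\delta_1(I(\{x\}),I(\{0\}))=c_1|x|$, so $U$ is a linear isometry.\hfill\qedsymbol

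\end{document}
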